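\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{result}{Result}

\begin{document}

\title{\bf Global Regularity of Phantom Accretion by Charged Black Holes in Four and Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the spherical accretion of a massless phantom scalar field by a charged black hole, with full back-reaction, in five dimensions and in every other dimension $D\geq4$. We prove that smooth data of any size have a smooth solution on their whole double null domain. For finite incoming energy, either every outgoing ray escapes or future null infinity is complete. Thus accretion creates no naked singularity. A hole of mass $M$ and charge $Q$ keeps its event horizon whenever the magnitude $E$ of the incoming energy is at most $M-|Q|$, and the horizon is then at least as large as that of a static hole of mass $M-E$. Both statements are sharp. We also prove that in four dimensions a phantom field with a regular centre disperses at every amplitude.
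\end{abstract}

\section{Introduction}

Theories with extra dimensions have made higher dimensional black holes (BHs) a standard testing ground for cosmic censorship. The simplest charged example is Tangherlini's extension \cite{Tan} of the Reissner-Nordstr\"om (RN) solution, which has horizons only if $M\geq|Q|$. Phantom energy \cite{Cal}, for which $\rho+p<0$, threatens this inequality because it removes mass and leaves the charge unchanged.

Spherical accretion goes back to Bondi \cite{Bon} and Michel \cite{Mic}. Babichev et al. \cite{BDE} found that a phantom test fluid lowers the mass of a BH, and Jamil et al. \cite{Jam} observed that a $4D$ charged BH might then become a naked singularity. Later work \cite{BDE2,DE} found that the test fluid approximation breaks down near extremality and suggested that back-reaction may restore censorship. Sharif and Abbas \cite{SA} considered the $5D$ charged BH and concluded that phantom accretion can produce neither an extremal BH nor a naked singularity. Their argument concerns a steady test flow. It rests on the critical point conditions $Mr_*^2>Q^2$ and $r_*^2>M$, which hold for large $r_*$ whatever the charge, so it does not decide the question.

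The nonlinear problem has been studied numerically in $4D$. Doroshkevich et al. \cite{Dor}, whose work is closest to ours, irradiated an RN BH with phantom scalar pulses. They saw the BH survive weak pulses and disappear once the mass near the horizon fell below the charge. They found no spacelike singularity and supported this by an asymptotic argument near $r=0$. Jia et al. \cite{Jia} met rapid growth of curvature in an evolution with $M<|Q|$, after their inner boundary had become unreliable, and left the endpoint unresolved. Caridi et al. \cite{CCP} found that phantom wave packets with a regular centre dispersed in all their runs. For ordinary matter, Dafermos \cite{Daf} and Kommemi \cite{Kom} established extension principles and completeness criteria, and Dafermos \cite{Daf2} excluded spacelike singularities for small perturbations of two-ended RN data. These theorems use energy conditions which a phantom field violates. We know of no earlier large data regularity theorem for the phantom case.

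In this paper, we find the exact sense in which the conclusion of \cite{SA} holds for a self-gravitating massless phantom field. We assume neither steady flow nor small amplitude, and we treat all $D\geq4$. The field never creates a naked singularity (Results 1 and 2). The horizon always survives if the incoming energy is at most $M-|Q|$, and it can be destroyed at any larger energy (Result 3). In $4D$, collapse with a regular centre always ends in dispersal (Result 4).

The next section sets up the equations and bounds the radius from below. Section \textbf{3} proves regularity, section \textbf{4} determines the critical energy and section \textbf{5} treats the regular centre. The last section discusses the results. We set $G=c=1$ and $D=n+2$ with $n\geq2$, so that $n=3$ is the $5D$ case. Subscripts $u,v,r$ denote partial derivatives, and $C$ is a constant which may change from line to line.

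\section{Accretion onto $(n+2)D$ Charged Black Hole}

The static charged BH is $ds^2=Zdt^2-Z^{-1}dr^2-r^2d\Omega_n$, where
\begin{equation}\label{W}
Z(r)=\frac{2\,(W(r)-M)}{r^{n-1}},\qquad
W(r)=\frac12\left(r^{n-1}+\frac{Q^2}{r^{n-1}}\right).
\end{equation}
All masses and energies are measured in the units of the parameter $M$. We take $Q\neq0$ in sections \textbf{2}-\textbf{4}. The function $W$ decreases from infinity to a nondegenerate minimum $|Q|$ at the extremal radius $r_e=|Q|^{1/(n-1)}$, and then increases. For $M\geq|Q|$ the horizons are the roots of $W=M$,
\[
r_\pm(M)=\left(M\pm\sqrt{M^2-Q^2}\right)^{1/(n-1)}.
\]

We add to Einstein-Maxwell theory a neutral field $\phi$ with
\begin{equation}\label{T}
T_{\mu\nu}=-\frac{n}{8\pi}\left(\partial_\mu\phi\,\partial_\nu\phi
-\frac12g_{\mu\nu}\,\partial_\sigma\phi\,\partial^\sigma\phi\right).
\end{equation}
Where its gradient is timelike, this is a stiff perfect fluid with $\rho+p<0$. We do not restrict the gradient. The time dependent metric is
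\[
ds^2=4A(u,v)\,du\,dv-r^2(u,v)\,d\Omega_n ,
\]
where $u,v$ increase to the future and outgoing rays have constant $u$. Maxwell's equations make $Q$ constant. With
\[
y=r^n-r_e^n,\qquad \theta=r^{n/2}\phi_v,\qquad \zeta=r^{n/2}\phi_u,
\]
the remaining field equations are
\begin{gather}
\left(\frac{r_u}{A}\right)_u=\frac{r\phi_u^2}{A},\qquad
\left(\frac{r_v}{A}\right)_v=\frac{r\phi_v^2}{A},\label{ray}\\
y_{uv}=-2nAW'(r),\label{y}\\
\left[\ln(Ar^{n-1})\right]_{uv}=n\phi_u\phi_v-2A\left(r^{1-n}W'\right)',\label{A}\\
\theta_u=-\frac{nr_v}{2r}\,\zeta,\qquad \zeta_v=-\frac{nr_u}{2r}\,\theta.\label{wave}
\end{gather}
They are invariant under $u\leftrightarrow v$ and under time reversal. By Eq.(\ref{y}), $y_{uv}$ has the sign of $-y$. The mass function, which equals $M$ for the static BH, and its derivatives are
\begin{equation}\label{m}
m=W(r)+\frac{r^{n-1}r_ur_v}{2A},\qquad
m_u=\frac{r_v\zeta^2}{2A},\qquad m_v=\frac{r_u\theta^2}{2A}.
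\end{equation}

Initial data consist of smooth functions $r>0$, $A>0$ and $\phi$ on the rays $[0,U]\times\{0\}$ and $\{0\}\times[0,\infty)$, subject to Eq.(\ref{ray}). The largest region they can determine is the strip $\mathcal S=[0,U]\times[0,\infty)$. For $X=(\ln r,\ln A,\phi)$, Eqs.(\ref{y})-(\ref{wave}) have the form $X_{uv}=\mathcal B(X)(X_u,X_v)+\mathcal G(X)$ with $\mathcal B$ bilinear. We use the standard local theory, which follows by Picard iteration for either sign in Eq.(\ref{T}) (see \cite{Kom,CGNS} for the ordinary sign). A unique smooth solution exists near the initial rays, and Eq.(\ref{ray}) propagates. Data on two short null segments have a solution on the full rectangle if the lengths are small in terms of the $C^1$ norm of $X$. On compact rectangles, solutions depend continuously on the data in $C^1$.

Equation (\ref{ray}) says that the phantom field defocuses light. We shall use this in the following form.
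\begin{quote}
{\bf (D)} Along a radial null ray, once the derivative of $r$ is positive (nonnegative), it remains positive (nonnegative). Hence on a null segment the sublevel sets of $r$ are intervals, and the total variation of $\ln r$ is at most twice its oscillation.
\end{quote}

We now bound the radius of a trapped sphere. Put $\hat m=\max\{m,W(r)\}$ and consider an outgoing segment $\{u\}\times[v_0,v_1]$ with $r_u\leq0$ and $r_v\leq0$ at $v_1$. Then $W\leq m$ at $v_1$, and $r_v\leq0$ on the whole segment by (D). If $r_u\leq0$ throughout, $m$ does not increase along the segment. Otherwise let $v'$ be the supremum of the points where $r_u>0$. At $v'$ we have $r_u=0$ and $y_{uv}\leq0$, so $r_e\leq r(u,v')\leq r(u,v_0)$. Since $m$ does not increase after $v'$,
\[
m(u,v_1)\leq m(u,v')=W(r(u,v'))\leq W(r(u,v_0)).
\]
Together with the time reversed argument, this gives for $v_0\leq v_1\leq v_2$
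\begin{equation}\label{trap}
W(r(u,v_1))\leq
\begin{cases}
\hat m(u,v_0)&\text{if } r_u\leq0,\ r_v\leq0 \text{ at }(u,v_1),\\
\hat m(u,v_2)&\text{if } r_u\geq0,\ r_v\geq0 \text{ at }(u,v_1).
\end{cases}
\end{equation}

Next take a solution on a rectangle $[u_0,u]\times[v_0,v]$. Let $r_0$ be the least value of $r$ on its two past sides. Let $M_0$ be the largest value of $\hat m$ on the part of the side $v=v_0$ where $r_v\leq0$, with $M_0=|Q|$ if this part is empty. The minimum of $r$ over the rectangle lies either on a past side or at a point with $r_u\leq0$, $r_v\leq0$. In the second case Eq.(\ref{trap}) gives $W\leq M_0$ there. Therefore
\begin{equation}\label{low}
r(u,v)\geq\min\{r_0,\ r_-(M_0)\}>0.
\end{equation}

\section{Regular Accretion}

A lower bound on $r$ does not by itself exclude a singularity. For ordinary matter, focusing bounds $A$ by a multiple of $|r_u|$ and so controls the spacetime volume \cite{Kom}. Here that inequality is reversed, and we argue differently.

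Suppose that the solution is smooth on $\mathcal R=[u_0,u_*]\times[v_0,v_*]$ except possibly at the future corner $q=(u_*,v_*)$. We show that $X$ is bounded in $C^1$ near $q$. We are free to shrink $\mathcal R$ by increasing $u_0$ and $v_0$.

\medskip\noindent{\bf The radius has a limit at $q$.}
Let $\Gamma$ and $\Gamma'$ be the sides $u=u_*$ and $v=v_*$, without $q$. By (D), after shrinking, $y$ is monotone on each of them, and on each it is either everywhere positive or everywhere nonpositive. Call its limits at $q$ along these sides $\ell$ and $\ell'$, allowing $+\infty$. If $\ell<\infty$, the function
\[
e(v)=|y_v(u_0,v)|+|y_v(u_*,v)|
\]
is integrable. Up to the exchange $u\leftrightarrow v$, there are three cases.

(i) Suppose $y\leq0$ on $\Gamma$. For fixed $v<v_*$, the set where $y\leq0$ is an interval ending at $u_*$. By Eq.(\ref{y}), $y_v$ first decreases and then increases with $u$, so $y_v\leq e(v)$. For $u<u_*$ and $v_1\leq v\leq v_*$, it follows that
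\[
y(u,v_*)-\int_v^{v_*}e\ \leq\ y(u,v)\ \leq\ y(u,v_1)+\int_{v_1}^{v_*}e .
\]
Letting $(u,v)\to q$ and then $v_1\to v_*$, we get $\ell'\leq\liminf y\leq\limsup y\leq\ell\leq0$. If $y>0$ on $\Gamma'$, then $\ell'\geq0$. If $y\leq0$ on $\Gamma'$, the same argument with $u$ and $v$ exchanged gives $\ell\leq\ell'$. In both cases the limit exists.

(ii) Suppose $y>0$ on $\Gamma\cup\Gamma'$, and either $\ell>0$ or $y_u<0$ at some point of $\Gamma$. In the latter event take that point as $(u_*,v_0)$. In either event, for $u_0$ close to $u_*$,
\[
y(u,v_0)-y(u_*,v_0)+y(u_*,v)>0\qquad(u_0\leq u\leq u_*,\ v_0\leq v<v_*).
\]
As long as $y\geq0$ on $[u_0,u_*]\times[v_0,v]$, we have $y_{uv}\leq0$ there, so $y(u,v)$ is at least the left hand side. Thus $y$ has no first zero and is positive throughout. Consequently
\[
y_v(u_*,v)\leq y_v(u,v)\leq y_v(u_0,v).
\]
The upper bound shows that $\ell<\infty$. Then $|y_v|\leq e(v)$ with $e$ integrable, and the limit exists.

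(iii) In the remaining case $y>0$ on $\Gamma\cup\Gamma'$, $\ell=\ell'=0$, $r_u\geq0$ on $\Gamma$ and $r_v\geq0$ on $\Gamma'$. Since $y$ decreases to zero along both sides, $r_ur_v\leq0$ on them. Hence $\hat m=W(r)\to|Q|$ along both. Given $\epsilon>0$, choose $v_0$ and then $u_0$ so that $\hat m<|Q|+\epsilon$ at $(u,v_0)$ and $(u,v_*)$ for all $u_0\leq u<u_*$. On the outgoing segment joining these points, $W(r)$ is largest where $r$ is largest or smallest. This happens at an end, or at a point with $r_v=0$, where one of the two lines of Eq.(\ref{trap}) applies. So $W(r)<|Q|+\epsilon$ on the segment. As $\epsilon$ is arbitrary, $r\to r_e$.

In every case $r$ has a finite limit $r_q$, which is positive by Eq.(\ref{low}).

\medskip\noindent{\bf The field is controlled.}
By this limit and (D), we can shrink $\mathcal R$ until the total variation of $\frac n2\ln r$ on every null segment is at most $\frac12$. On $[u_0,u']\times[v_0,v']$, with $u'<u_*$ and $v'<v_*$, put
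\[
I=\int\sup_u|\theta|\,dv,\qquad J=\int\sup_v|\zeta|\,du .
\]
Integrating Eq.(\ref{wave}) gives
\[
I\leq\int|\theta(u_0,v)|\,dv+\iint\frac{n|r_v|}{2r}|\zeta|\,du\,dv\leq C+\frac J2,
\]
and likewise $J\leq C+I/2$. Hence $I$ and $J$ are bounded independently of $u',v'$, and
\begin{equation}\label{int}
\iint_{\mathcal R}|\phi_u\phi_v|\,du\,dv<\infty .
\end{equation}

\medskip\noindent{\bf The metric is controlled.}
For a constant $\beta$, Eqs.(\ref{y}) and (\ref{A}) give
\[
\left[\ln(Ar^{n-1})+\beta y\right]_{uv}
=n\phi_u\phi_v-2A\left\{(r^{1-n}W')'+n\beta W'\right\}.
\]
If $r_q\neq r_e$, we choose $\beta$ to make the expression in braces positive at $r_q$. If $r_q=r_e$, it equals $r_e^{1-n}W''(r_e)>0$ there for every $\beta$. After shrinking, it is positive on $\mathcal R$, and integration with Eq.(\ref{int}) bounds $A$ from above. Equation (\ref{y}) then bounds $r_u$ and $r_v$. Equation (\ref{wave}) and the bounds on $I,J$ bound $\theta$ and $\zeta$. Finally, Eq.(\ref{A}) bounds $\ln A$ and its first derivatives. Thus $X$ is bounded in $C^1$.

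\medskip
Now let $\mathcal D$ be the largest relatively open past subset of $\mathcal S$ on which the solution exists. If $\mathcal D\neq\mathcal S$, take a point $q$ of the complement with least $u+v$. It is not on the initial rays and the rest of its past lies in $\mathcal D$, so the above bound applies. Restart the evolution from two null segments which begin just before $q$ and end slightly beyond $u_*$ and $v_*$, inside $\mathcal D$. The local theory extends the solution past $q$, a contradiction. We have proved the following.

\begin{result}
Let $D\geq4$ and $Q\neq0$. Every smooth data set, of any size, has a unique smooth solution on the whole strip $\mathcal S$. The radius obeys Eq.(\ref{low}).
\end{result}

A singularity could still appear at null infinity, so we next examine $v\to\infty$. Call a sphere \emph{exterior} if $r>r_e$ and $r_u<0<r_v$. By (D) and Eq.(\ref{y}), if $(u,v)$ is exterior, then so is every $(u',v')$ with $u'\leq u$ and $v'\geq v$. We say that an outgoing ray \emph{escapes} if it contains an exterior sphere.

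From now on we assume that $(0,0)$ is exterior, that $r(0,v)=R+v$, and that the incoming negative energy has finite magnitude
\begin{equation}\label{E}
E=m(0,0)-\lim_{v\to\infty}m(0,v)
=\int_0^\infty\frac{W-m}{r^{n-1}}\,\theta^2\Big|_{u=0}dv .
\end{equation}
The weight of $\theta^2$ is bounded below by a positive constant, since $m(0,v)\leq m(0,0)<W(R)$. So $\theta(0,\cdot)$ is square integrable.

Suppose that
\begin{equation}\label{hyp}
r>r_e\quad\text{and}\quad r_v>0\quad\text{on }[0,u_1]\times\{v_1\},
\end{equation}
with no condition on $r_u$. We claim that all rays $u\leq u_1$ escape. On $[0,u_1]\times[v_1,\infty)$, Eq.(\ref{ray}) gives $A\leq Cr_v$ and $r>r_e$. Therefore
\[
(\ln y_v)_u=-\frac{2A}{r_v}\,r^{1-n}W'
\]
is bounded, and $y_v$ is comparable to $y_v(0,v)=n(R+v)^{n-1}$. It follows that $r$ is comparable to $R+v$, that $r_v$ is comparable to $1$, and that $A\leq C$. Integration of Eq.(\ref{y}) gives $|r_u|\leq C$. With $z(v)=\max_{u\leq u_1}|\zeta|$, Eq.(\ref{wave}) yields
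\[
|\theta|\leq|\theta(0,v)|+\frac{Cz(v)}{R+v},\qquad
z(v)\leq z(v_1)+C\int_{v_1}^v\left[\frac{|\theta(0,v')|}{R+v'}+\frac{z(v')}{(R+v')^2}\right]dv'.
\]
By the Cauchy-Schwarz and Gronwall inequalities, $z$ is bounded. Hence $\int\theta^2dv$ is bounded uniformly in $u\leq u_1$. Since $[\ln(r_v/A)]_v=r^{1-n}\theta^2/r_v$, the function $A$ has a positive lower bound. Equation (\ref{y}) now gives $y_u\to-\infty$, which proves the claim.

Every escaping ray $u=u_1$ satisfies Eq.(\ref{hyp}) for some $v_1$. These estimates therefore show that it is affinely complete, that $r\to\infty$ along it with $\zeta$ bounded, and that $m$ tends to a finite Bondi mass.

The escaping rays form a relatively open interval containing $u=0$. If it is not $[0,U]$, write it as $[0,u_H)$. Then Eq.(\ref{hyp}) fails for $u_1=u_H$ and every $v_1$. So each segment $[0,u_H]\times\{v\}$ contains a point with $r\leq r_e$ or $r_v\leq0$. By (D), at that point
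\[
r\leq r_1:=\max\{r_e,\ \max_ur(u,0)\}.
\]
Let $\lambda$ be the affine parameter of the ingoing ray whose tangent at $u=0$ is $\partial_u$. This vector is parallel along $u=0$. By Eq.(\ref{ray}), $dr/d\lambda\geq r_u(0,v)\geq-C$. The affine length of the segment is thus at least
\begin{equation}\label{len}
(R+v-r_1)/C ,
\end{equation}
which tends to infinity with $v$. This is Christodoulou's definition of a complete future null infinity \cite{Chr99}.

\begin{result}
Let $D\geq4$ and $Q\neq0$, and take data as above with $E<\infty$. Every escaping ray is complete and reaches infinity with finite Bondi mass. Either all rays $0\leq u\leq U$ escape, or there is a first ray $u=u_H$ which does not (the event horizon), and future null infinity is complete.
\end{result}

\section{Critical Accretion}

We now find the energy at which the horizon can first be lost. On $v=0$ we take an undisturbed BH of mass $M\geq|Q|$,
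\begin{equation}\label{data}
\phi=0,\qquad m=M,\qquad r=R-u,\qquad 0<R-U<r_e,\quad R>r_+(M).
\end{equation}
Here $A(u,0)=A_0$ is constant. The incoming wave is arbitrary, with $E<\infty$. For these data Eq.(\ref{low}) gives
\begin{equation}\label{inner}
r(u,v)\geq\min\{R-u,\ r_-(M)\}.
\end{equation}
So no amount of accretion draws an outgoing ray from outside the original inner horizon to a radius below $r_-(M)$.

Let $E\leq M-|Q|$ and put $r_c=r_+(M-E)\geq r_e$. If $(u,v)$ is exterior, so is the ingoing segment joining it to $(0,v)$. Equation (\ref{m}) then gives
\begin{equation}\label{ext}
W(r)>m(u,v)\geq m(0,v)\geq M-E,\qquad\text{hence}\quad r>r_c .
\end{equation}
On the escaping rays define $\sigma(u)=\min_vr(u,v)$. This is continuous, because locally in $u$ the minimum is taken over a fixed compact interval. Also $\sigma(0)=R>r_e$.

Consider an escaping ray with $\sigma(u)\geq r_e$. By Eq.(\ref{y}), $r_u<0$ along all of it. Let $v_0$ be the last point where the minimum is attained. By (D), all later spheres are exterior, so $\sigma(u)\geq r_c$ by Eq.(\ref{ext}).

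The value $\sigma(u)=r_e$ is impossible. It would force $M-E=|Q|$ and $m(u,v_0)\leq W(r_e)=|Q|$. For $v\geq v_0$ the mass does not increase and is at least $|Q|$ by Eq.(\ref{ext}), so it would equal $|Q|$. Then
\[
r_v=\frac{2A}{|r_u|}\,\frac{W(r)-|Q|}{r^{n-1}},\qquad r(u,v_0)=r_e .
\]
Regarded as an ordinary differential equation for $r$, this has the unique solution $r\equiv r_e$, and the ray would not escape.

By continuity, $\sigma>r_e$, and hence $\sigma\geq r_c$, on all escaping rays. Since $R-U<r_e$, there is a horizon with $u_H<U$. Its radius $r_H(v)=r(u_H,v)$ is at least $r_c$, and so $r_u<0$ on it. If $r_v$ were positive anywhere on the horizon, the later spheres would be exterior. Thus $r_v\leq0$ there, which at $v=0$ gives $W\leq M$. We conclude that $r_H$ does not increase and
\begin{equation}\label{area}
r_+(M-E)\leq r_H(v)\leq r_+(M).
\end{equation}

To test the sharpness we use a short pulse, an idea due to Christodoulou \cite{Chr09}. Fix any $E>0$ and a smooth function $\chi$ supported in $(0,1)$ with $\int\chi^2=1$. Take
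\[
\theta(0,v)=k\,\delta^{-1/2}\chi(v/\delta).
\]
On $u=0$, the mass obeys the linear equation $m_v=-(W-m)r^{1-n}\theta^2$. The energy of the pulse therefore increases continuously from $0$ to $\infty$ with $k$, and it tends to $(W(R)-M)(\exp(k^2R^{1-n})-1)$ as $\delta\to0$. We choose $k=k(\delta)$ so that the energy is exactly $E$. Then $k$ has a finite limit. Moreover
\[
A(0,v)=A_0\exp\left(-\int_0^vr^{1-n}\theta^2dv'\right)\leq A_0,
\]
and $A(0,\delta)$ has a positive limit.

In the region $0\leq v\leq\delta$, assume provisionally that $\frac12(R-U)\leq r\leq2R$ and $A\leq2A_0$. Equation (\ref{y}) gives $r_v=O(1)$, $r=R-u+O(\delta)$ and $r_u=-1+O(\delta)$. Equation (\ref{wave}) gives
\[
\sup|\theta|\leq C\delta^{-1/2}+C\sup|\zeta|,\qquad
\sup|\zeta|\leq C\delta\sup|\theta| .
\]
Hence $\theta=O(\delta^{-1/2})$, $\zeta=O(\delta^{1/2})$ and $\phi_u\phi_v=O(1)$. Equation (\ref{A}) then gives $(\ln A)_u=O(\delta)$. For small $\delta$ these estimates strictly improve the provisional bounds, so they hold in the whole region by continuity.

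After a shift of $v$, the data on $v=\delta$ and on $u=0$, $v\geq\delta$ thus converge in $C^1$ to data with constant $\phi$ and mass $M-E$. In the limiting solution $r_u/A$ is independent of $u$. Writing $Z$ for the function (\ref{W}) with mass $M-E$, we find
\[
r_u<0,\qquad r_v=\frac{Z(r)}{Z(R+v)} .
\]
If $E>M-|Q|$, then $Z$ lies between positive constants for $r\geq R-U$. Some sphere $(U,v_1)$ of the limiting solution is then exterior. This is an open condition, so all rays escape for small $\delta$. If $E\leq M-|Q|$, every sphere $(u,0)$ of the limiting solution with $R-u>r_c$ is exterior, and the corresponding ray escapes for small $\delta$. Hence $r_H(0)\to r_c$. We summarize these findings.

\begin{result}
Let $D\geq4$ and $Q\neq0$, and take the data (\ref{data}).
\begin{enumerate}
\item[(a)] For every incoming wave with $E\leq M-|Q|$, the BH survives and null infinity is complete. The horizon radius is nonincreasing and obeys Eq.(\ref{area}). For each such $E$, the lower bound is the best possible.
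\item[(b)] For every $E>M-|Q|$, there is a smooth compactly supported wave of energy $E$ for which all rays $0\leq u\leq U$ escape. The solution remains smooth on $\mathcal S$.
\end{enumerate}
\end{result}

\section{Phantom Collapse in $4D$}

Finally we ask whether the field can form a singularity when no BH is present. A regular centre forces $Q=0$, so the barrier (\ref{low}) is lost. For $n=2$ there is a different mechanism. We use Christodoulou's reduction \cite{Chr86}, with the sign of the coupling reversed. Write $\bar f=r^{-1}\int_0^rf\,dr'$, $h=(r\phi)_r$ and $w=h-\bar h=r\phi_r$. Then
\begin{gather}
ds^2=g\bar g\,du^2+2g\,du\,dr-r^2d\Omega_2,\qquad
g=\exp\left(-\int_0^r\frac{w^2}{r'}dr'\right),\label{bondi}\\
\mathsf Dh+a(h-\bar h)=0,\qquad
\mathsf D=\partial_u-\frac{\bar g}{2}\partial_r,\qquad
a=\frac{\bar g-g}{2r}=-\frac{\bar g_r}{2}.\label{h}
\end{gather}
Here $u$ is proper time at the centre and $\mathsf D$ is the derivative along ingoing rays. We take $h_0=h(0,\cdot)\in C^1[0,\infty)$ with
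\begin{equation}\label{h0}
B=\sup h_0-\inf h_0<\infty,\qquad K_0=\sup\,(1+r)|h_0'|<\infty .
\end{equation}
On the domain of dependence of a bounded interval, iteration along the rays as in \cite{Chr86} gives a unique local $C^1$ solution for either sign of the coupling. It continues as long as $h$ and $h_r$ stay bounded. Since $\bar g\leq1$, these domains exhaust $u,r\geq0$. It is therefore enough to bound $h$ and $h_r$ independently of time and of the interval.

For the phantom sign, $g$ decreases with $r$, so $a\geq0$. This gives a maximum principle: if $\mathsf Df+a(f-\bar f)\geq0$ inside an ingoing ray and $f\geq0$ there at $u=u_1$, then $f\geq0$ later. Indeed, at a first zero of $F=f+\epsilon(1+u-u_1)$ we would have $\mathsf DF\leq0$ and $F\leq\bar F$, whereas $\mathsf DF+a(F-\bar F)\geq\epsilon$. Hence $h$ is bounded. The oscillation $\Delta(u,r)$ of $h(u,\cdot)$ on $[0,r]$ does not increase along ingoing rays, and $|w|\leq\Delta\leq B$.

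Differentiate Eq.(\ref{h}) in $r$ and use $s=-\ln r$ as parameter along an ingoing ray. With $\alpha=1-g/\bar g\in[0,1)$, we obtain
\begin{equation}\label{hr}
\frac{dh_r}{ds}=-2\alpha h_r+\left[3\alpha-(1-\alpha)w^2\right]\frac wr .
\end{equation}
The first term is a damping, so
\begin{equation}\label{K1}
|h_r|\leq K_1/r,\qquad K_1=K_0+3B+B^3 .
\end{equation}

Next we show that the oscillation decays, following the familiar scheme of De Giorgi and Moser. Fix $\epsilon>0$ and $\gamma\in(0,\frac12]$ with $8K_1\gamma\leq\epsilon$. Let $r=\xi(u)$ be an ingoing ray, and suppose that $\Delta\geq\epsilon$ on it at time $u_1$, when $\xi=\xi_1$. Consider $\max h-h$ and $h-\min h$, the extrema being taken over $[0,\xi_1]$ at time $u_1$. One of these two functions, say $f$, is at least $\epsilon/2$ at $(u_1,\xi_1)$. It solves $\mathsf Df+a(f-\bar f)=0$ and stays nonnegative inside the ray. By Eq.(\ref{K1}), $f\geq\epsilon/4$ on $[(1-\gamma)\xi_1,\xi_1]$ at time $u_1$.

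Since $\mathsf Df\geq-af\geq-\bar gf/(2r)$, the ratio $f/r$ does not decrease along ingoing rays. The distance in $r$ between two such rays does not decrease either, because $\bar g_r\leq0$. When $\xi$ has fallen to $\gamma\xi_1$, every ray still inside it has therefore come from $[(1-\gamma)\xi_1,\xi_1]$. At that time $f\geq\kappa r$ on $[0,\xi]$, where $\kappa=\epsilon/(4\xi_1)$. For later times we compare $f$ with
\[
L=\kappa\left[r+\frac{\gamma\xi_1-\xi(u)}2\right],\qquad
\mathsf DL+a(L-\bar L)=\frac\kappa4\left[\bar g(u,\xi)-\bar g-g\right]\leq0 .
\]
The maximum principle gives $f\geq L$. When $\xi=\gamma\xi_1/2$, this implies $f\geq\epsilon\gamma/16$, so $\Delta$ has dropped by at least this amount. That can happen at most $16B/(\epsilon\gamma)$ times. Hence there is $\eta(\epsilon)>0$, the same for all rays, such that
\begin{equation}\label{osc}
\Delta(u,\xi(u))\leq\epsilon\qquad\text{whenever}\qquad\xi(u)\leq\eta(\epsilon)\,\xi(0).
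\end{equation}

Let $K$ be the maximum of $|h_r|$ in the domain up to any time of existence, and let $\eta=\eta(\frac13)$. On a ray with $K_0\xi(0)\leq\frac13$, we have $\Delta\leq\frac13$ from the start. On any other ray, Eq.(\ref{K1}) gives $|h_r|\leq3K_0K_1/\eta$ until $\xi=\eta\xi(0)$, and $\Delta\leq\frac13$ afterwards.

At a point where $\Delta\leq\frac13$, the number $b=\min\{\frac13,Kr\}$ bounds $|w|$ on $[0,r]$. The identity $(r\bar g/g)_r=1+w^2\bar g/g$ then gives $\bar g/g\leq(1-b^2)^{-1}$, that is, $\alpha\leq b^2$. The last term of Eq.(\ref{hr}) is thus at most $3b^3/r$ in magnitude, and its total contribution on this part of the ray is at most
\[
3\int_0^\infty\min\{\tfrac13,Kr\}^3\,\frac{dr}{r^2}=\frac K2 .
\]
It follows that $K\leq K_2:=2\max\{K_0,\,3K_0K_1/\eta\}$, and the solution is global.

Now $|w|\leq K_2r$ gives $\bar g\geq g\geq\exp(-K_2^2r^2/2)$, so every ingoing ray reaches the centre in a time bounded in terms of $\xi(0)$. For fixed $r$, the ray through $(u,r)$ therefore has $\xi(0)\to\infty$ as $u\to\infty$, and Eq.(\ref{osc}) gives $\Delta(u,r)\to0$. Since $|w|\leq\min\{\Delta,K_2r\}$, both $g$ and $\bar g$ tend to $1$. The vector $\mathsf D$ is parallel along $u=0$ and $|\mathsf Dr|\leq\frac12$. As in Eq.(\ref{len}), the affine length of an ingoing ray is thus at least $2\xi(0)$. This proves our last statement.

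\begin{result}
Let $D=4$ and $Q=0$. All data (\ref{h0}) with a regular centre have a unique classical solution for all $u,r\geq0$, with $h$ and $h_r$ uniformly bounded. No trapped sphere forms. As $u\to\infty$, $r\phi_r\to0$ and $g,\bar g\to1$ uniformly on bounded intervals of $r$. For asymptotically flat data, future null infinity is complete.
\end{result}

\section{Outlook}

We have solved the spherical Einstein-Maxwell-phantom equations globally for data of any size. The conclusion of \cite{SA} separates into two statements. The first is that phantom accretion creates no naked singularity. For the field (\ref{T}) this is true in every dimension $D\geq4$, without a genericity assumption. The second is that the horizon survives. This holds for all incoming waves of energy $E$ exactly when $E\leq M-|Q|$. In $5D$, the horizon then satisfies the sharp bound
\[
r_H^2\geq M-E+\sqrt{(M-E)^2-Q^2},
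\]
so for $E<M-|Q|$ it stays a definite distance above the extremal radius.

Above this energy, back-reaction does not protect the horizon, in agreement with the simulations of \cite{Dor}. Even rays from inside the inner horizon can escape. The timelike singularity of the original BH, which lies outside the domain of the data, can thus be uncovered, but no new one forms in that domain. Result 4 shows that the dispersal seen in \cite{CCP} is a general property of regular data on a light cone.

A small constant potential $V>0$ gives the field the equation of state $p=\rho-2V$, which allows $\rho>0$ together with $p/\rho<-1$. Its only effect on Eqs.(\ref{ray})-(\ref{m}) is to replace $W$ by $W-8\pi Vr^{n+1}/(n(n+1))$. This function has a nondegenerate minimum followed by a maximum at a cosmological radius $r_V$. The proofs of Eq.(\ref{low}) and of the $C^1$ bound at a corner used only the shape of $W$ stated after Eq.(\ref{W}). They therefore apply unchanged on any rectangle where $\sup r<r_V$.

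Our results do not cover nonconstant potentials, general fluids or nonspherical perturbations. They make no claim about the boundary $v=\infty$ inside a surviving BH, where a weak null singularity is expected \cite{Dor}. Collapse with a regular centre for $D\geq5$ also remains open, since the maximum principle of section \textbf{5} relies on the four dimensional form of the wave equation.

\end{document}
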